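\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Statement}
\DeclareMathOperator{\mpt}{mid}

\title{Periodic groups with a quasicyclic\\ centralizer of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} {\it We prove that a periodic group with a proper
malnormal abelian subgroup containing an involution is a locally finite
Frobenius group. In particular, a periodic group in which the centralizer of an
involution is a locally cyclic $2$-group is locally finite. This answers
Mazurov's Question 15.54 from the Kourovka Notebook in the affirmative.}
\medskip

\noindent{\bf Keywords:} periodic group, locally finite group, centralizer of
an involution, Frobenius group.

\section{Introduction}

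A subgroup $C$ of a group $G$ is {\it malnormal} if $C\cap gCg^{-1}=1$ for all
$g\in G\setminus C$. An involution $t\in G$ is {\it finite} if its product with
each of its conjugates has finite order. Thus every involution of a periodic
group is finite.

In a finite group, a malnormal subgroup of even order has an abelian normal
complement. By theorems of Shunkov \cite{shunkov} and Belyaev \cite{belyaev}, a
group with a finite involution whose centralizer is finite is locally finite.
Much less is known when the centralizer is infinite, even if it is abelian.
Groups with abelian centralizers of involutions were studied by Mazurov
\cite{mazurov} and Suchkov \cite{suchkov}, but the case of a quasicyclic
centralizer remained open. Mazurov \cite[Question 15.54]{kourovka} asked the
following: if the centralizer of an involution $t$ in a periodic group is a
locally cyclic $2$-group, do the elements of odd order inverted by $t$ form a
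subgroup? Sozutov \cite{sozutov} proved that a group with a quasicyclic
centralizer of a finite involution is locally finite, provided that this
centralizer is not a maximal subgroup. Our main result needs no such proviso
and allows more general centralizers.

\begin{theorem*}
Let $C$ be a periodic abelian malnormal subgroup of a group $G$, and suppose
that $C$ contains a finite involution $t$ of $G$. Then $G=A\rtimes C$, where $A$
is a periodic abelian group without involutions, inverted by $t$. In particular,
$G$ is locally finite, and it is a Frobenius group if $C\ne G$.
\end{theorem*}

\begin{corollary}\label{c:mazurov}
Let $t$ be a finite involution of a group $G$ such that $C_G(t)$ is a locally
cyclic $2$-group. Then $G$ is locally finite, and its elements of odd order form
an abelian normal subgroup inverted by $t$.
\end{corollary}

\begin{corollary}\label{c:ca}
Let $G$ be a periodic group in which the centralizer of every nontrivial element
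is abelian. If $G$ has an involution but no Klein four-subgroup, then $G$ is
abelian or is a locally finite Frobenius group.
\end{corollary}

The involution is essential in the Theorem: subgroups of order $p$ are malnormal
in the infinite free Burnside groups of large prime exponent $p$ \cite{adian}.
The finiteness assumptions cannot both be dropped, as the subgroup $PSO(2)$ of
$PSL_2(\mathbb R)$ shows. Our proof shows that a counterexample would satisfy
the same formulas for right triangles as the hyperbolic plane, and that these
formulas are incompatible with the periodicity of $C$.

The geometry of involutions in Section~2 is the standard one; see Bachmann
\cite{bachmann} and, for a setting close to ours, Clausen and Tent \cite{ct}.
The commuting maps $H_x$ of Section~3 are a version of Hjelmslev's
half-rotations \cite{bachmann}. Unlike in Bachmann's planes, we have no
reflections in lines, so a field has to be found in another way. At one point we
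use the interchange argument of Eckmann and Hilton \cite{eh}.

The method does not settle the following two questions.

\medskip

{\bf Problem 1.} Is a periodic group locally finite if the centralizer of some
involution is abelian and contains no other involutions?

\medskip

{\bf Problem 2.} Is a periodic group locally finite if the centralizer of some
involution is the infinite generalized quaternion group?

\section{Notation, lines and plan of the proof}

Let $G$, $C$ and $t$ be as in the Theorem. We may assume that $C\ne G$. Note
that $C_G(x)=C$ whenever $1\ne x\in C$.

The conjugates of $t$ are called {\it points}, and $I$ is the set of all points.
We write $g(a)=gag^{-1}$ for $g\in G$ and $a\in I$, while $ab$ is always the
product in $G$. If $a=g(t)$ and $x\in C$, we put $x_a=gxg^{-1}$. As $C$ is
abelian, this element does not depend on the choice of $g$. So $x\mapsto x_a$ is
an isomorphism of $C$ onto the stabilizer $C_a$ of $a$, and
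$$t_a=a,\qquad gx_ag^{-1}=x_{g(a)}\quad(g\in G).$$
By malnormality, {\it if $x\neq1$, then $a$ is the only point fixed by $x_a$.}
In particular $C_a\cap I=\{a\}$. We use these facts without reference. Put
$$C^*=C\setminus\{1,t\},\qquad \bar x=tx^{-1}.$$
The set $C^*$ is invariant under $x\mapsto x^{-1}$, $x\mapsto tx$ and
$x\mapsto\bar x$.

\begin{lemma}\label{l:mid}
Let $a,b\in I$.
\begin{enumerate}
\item[\rm(a)] If $a\ne b$, then $ab$ fixes no point and has odd order.
\item[\rm(b)] There is a unique point $m$ with $m(a)=b$. It lies in
$a\langle ab\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $ab$ fixes a point $c$, then it also fixes $a(c)$ and $b(c)$, because $a$
and $b$ invert $ab$. Hence $a(c)=c=b(c)$ and $a=c=b$, a contradiction. The order
of $ab$ is finite by hypothesis. It is odd, since an involution of
$\langle ab\rangle$ would fix both $a$ and $b$.

(b) By (a), such a point exists in the coset $a\langle ab\rangle$ of the
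dihedral group $\langle a,b\rangle$. If $m'$ is another one, then $mm'$ fixes
$a$, contrary to (a).
\end{proof}

We call $m$ the {\it midpoint} of $a$ and $b$ and write $m=\mpt(a,b)$. For
$a\ne b$, the set of all points inverting $ab$ is called a {\it line}.

\begin{lemma}\label{l:line}
Let $a\ne b$ be points, let $\ell$ be the line they define, and let $A=C_G(ab)$.
\begin{enumerate}
\item[\rm(a)] Every $c\in\ell$ inverts $A$, and $\ell=Ac$. The group $A$ is
abelian, consists of elements of odd order, and acts regularly on $\ell$.
\item[\rm(b)] Two distinct points lie on exactly one line, which also contains
their midpoint.
\item[\rm(c)] Points $c_1,c_2,c_3$ are collinear if and only if $c_1c_2c_3$ is a
point. If they lie on $\ell$, then $c_1c_2c_3=c_3c_2c_1\in\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial element of $A$ fixes no point, since $ab$ would fix the same point.
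Let $c\in\ell$ and $g\in A$. Then $g(c)\in\ell$, so the product of $c$ and
$g(c)$ lies in $A$, and $m=\mpt(c,g(c))\in cA$. The element $cmg$ lies in $A$
and fixes $c$. Therefore $g=mc$. Thus $c$ inverts $g$, the element $gc$ is a
point, and $g$ has odd order. So $A$ is abelian and $Ac\subseteq\ell$; the
reverse inclusion is clear. For $c'\in\ell$ the midpoint $m'$ of $c$ and $c'$
lies in $cA=\ell$, and $m'c\in A$ takes $c$ to $c'$. This proves (a).

If $c\ne c'$ lie on $\ell$, then $C_G(cc')$ is abelian and contains $A$, so it
equals $A$. Hence $c$ and $c'$ define the line $Ac=\ell$, which gives (b).
Finally, if $c_1\ne c_2$ and $c_1c_2c_3$ is an involution, then $c_3$ inverts
$c_1c_2$. The rest of (c) follows from (a).
\end{proof}

A line $\ell$ is called {\it flat} if it is invariant under $C_a$ for some
$a\in\ell$. By Lemma~\ref{l:line}(a) this then holds for every $a\in\ell$.

\begin{lemma}\label{l:flat}
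Let $a,b$ lie on a flat line $\ell$, and let $x,y\in C$ with $xy\ne1$. Then
$x_ay_b=(xy)_c$ for some $c\in\ell$.
\end{lemma}

\begin{proof}
The group $A$ of Lemma~\ref{l:line} consists of the products of two points of
$\ell$, so $C_a$ normalizes it. As $A$ is transitive on $\ell$, we have
$x_ay_b=hz_a$, where $h\in A$ and $z=xy$. The conjugates of $h$ under
$\langle z_a\rangle$ generate a finite subgroup $A_0$ of $A$. The endomorphism
$g\mapsto gz_ag^{-1}z_a^{-1}$ of $A_0$ is injective, hence surjective. So
$hz_a=gz_ag^{-1}=z_{g(a)}$ for some $g\in A_0$.
\end{proof}

\begin{prop}\label{s:flat}
If every line is flat, then the conclusion of the Theorem holds.
\end{prop}

\begin{proof}
We claim that $abc\in I$ for all $a,b,c\in I$. Suppose first that $|C|=2$. The
coset $abC_c=\{ab,abc\}$ contains the midpoint of $c$ and $(ab)(c)$. Since $ab$
has odd order, this point is $abc$. Now suppose that there is $x\in C^*$. Three
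applications of Lemma~\ref{l:flat} give points $a_1,a_2,a_3$ with
$$x_ab=(tx)_{a_1},\qquad (tx)_{a_1}c=x_{a_2},\qquad \bar x_ax_{a_2}=a_3 .$$
Hence $abc=\bar x_ax_abc=a_3$, as claimed.

So $I$ is a single line. The corresponding group $A$ is normal in $G$ and acts
regularly on $I$, whence $G=A\rtimes C$. A periodic metabelian group is locally
finite.
\end{proof}

{\it From now on we assume that some line is not flat}, and we look for a
contradiction. Since a point leaves invariant every line through it, $C^*$ is
not empty.

We think of $x_a$ as a rotation about $a$. In Section~3 the equation $x_ay_b=m$,
with $m\in I$, is read as a right triangle, and the commutativity of $C$ gives
commuting operators on lengths. In Section~4 these operators provide the
functions $\sin$, $\sinh$ and $\cosh$, with values in an abstract abelian group
$M$. In Section~5 we map $M$ to a field in which $\sin^2+\cos^2=1$. In Section~6
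the periodicity of $C$ lets us pass to a locally finite field, where the
formulas become contradictory.

\section{Right triangles}

The {\it length} $|a,b|$ of a pair of distinct points is the $G$-orbit of
$(a,b)$. The midpoint interchanges $a$ and $b$, so $|a,b|=|b,a|$. The rules
$$\tfrac12|a,b|=|a,\mpt(a,b)|,\qquad 2|a,b|=|a,b(a)|$$
define mutually inverse permutations of the set of lengths. We call $|a,b|$
{\it flat} if the line through $a$ and $b$ is flat. For $1\ne x\in C$ define a
map $S_x$ on lengths by
$$S_x(|a,b|)=\tfrac12|b,x_a(b)|.$$
Then $S_{x^{-1}}=S_x$, and $S_t$ is the identity.

Let $d=|a,b|$ and $x\in C^*$. A point $m$ lies in $x_aC_b$ if and only if
$m(b)=x_a(b)$. So there is exactly one $y\in C$ for which
\begin{equation}\label{e:tri}
x_ay_b=m\in I .
\end{equation}
Here $y\ne1$ because $x\ne t$, and $y\ne t$ because $x_a=mb$ is impossible by
Lemma~\ref{l:mid}(a). The element $y$ depends only on $d$ and $x$, and we write
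$y=f_d(x)$. Both $y_bx_a$ and $y_b^{-1}x_a^{-1}$ are points. Hence $f_d$ is a
permutation of $C^*$ with
$$f_d(f_d(x))=x,\qquad f_d(x^{-1})=f_d(x)^{-1}.$$

We call (\ref{e:tri}) a {\it right triangle} with {\it hypotenuse} $d$ and
{\it angles} $x,y$. Since $m=\mpt(b,x_a(b))=\mpt(a,y_b^{-1}(a))$, the point $m$
differs from $a$ and $b$, and the {\it legs} of the triangle are
$$e=|b,m|=S_x(d),\qquad e'=|a,m|=S_y(d).$$
For brevity we speak of the triangle $(d;x,y;e,e')$. It is determined by $d$ and
$x$, and $(d;y,x;e',e)$ is a triangle as well. For $x\in C^*$ put
$$H_x(d)=e'=S_{f_d(x)}(d).$$
The sets $\{S_x(d)\mid x\in C^*\}$ and $\{H_x(d)\mid x\in C^*\}$ coincide. Their
elements are called the {\it legs of $d$}.

\begin{lemma}\label{l:one}
Let $(d;x,y;e,e')$ be a triangle.
\begin{enumerate}
\item[\rm(a)] The maps $S_x$ and $H_x$ are injective.
\item[\rm(b)] $x^2\ne1$ and $S_y(2e)=S_{x^2}(d)$.
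\item[\rm(c)] If $e$ is flat, then $d$ is flat.
\item[\rm(d)] If $f_d(tz)=tf_d(z)$ for all $z\in C^*$, then $d$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of (\ref{e:tri}).

(a) For $S_x$ it suffices to show that $x,b,m$ determine $a$. Suppose that
$x_c(b)=m(b)=x_a(b)$, and let $n=\mpt(a,c)$. Then
$x_c^{-1}x_a=n\cdot x_a^{-1}nx_a$ is a product of two points and fixes $b$. By
Lemma~\ref{l:mid}(a) it is trivial, so $c=a$. For $H_x$ it suffices to show that
$x,a,m$ determine $b$, and indeed $b$ is the only point fixed by $x_a^{-1}m$.

(b) The element $y_b=x_a^{-1}m$ takes $x_a(b)=m(b)$ to $x_a^{-1}(b)$. It does
not fix $x_a(b)$, so $x^2\ne1$. As $2e=|b,x_a(b)|$, we get
$$S_y(2e)=\tfrac12|x_a(b),x_a^{-1}(b)|=\tfrac12|x_a^2(b),b|=S_{x^2}(d).$$

(c) Let $\ell$ be the flat line through $b$ and $m$. By Lemma~\ref{l:flat} the
element $x_a=t_my_b^{-1}$ fixes a point of $\ell$. Hence $a\in\ell$.

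(d) Let $z\in C^*$, and let $n=z_af_d(z)_b\in I$. By assumption
$anb=(tz)_a(tf_d(z))_b$ is a point, so $n$ lies on the line $\ell$ through $a$
and $b$. Then $z_a(b)=n(b)\in\ell$, and therefore $z_a$ leaves $\ell$ invariant.
\end{proof}

Comparing two triangles on the same hypotenuse gives the main result of this
section.

\begin{prop}\label{s:two}
\begin{enumerate}
\item[\rm(a)] The maps $S_x$ commute with one another, and so do the maps $H_x$.
\item[\rm(b)] If $(d;x',y';e,e')$ is a triangle, then
$f_e(f_d(x))=\overline{f_{e'}(x)}$ for all $x\in C^*$.
\item[\rm(c)] Let $x\ne x'$ lie in $C^*$, and put $y=f_d(x)$, $y'=f_d(x')$ and
$q=f_{S_y(d)}(x')$. Then there is a length $j$ with
$$S_{x/x'}S_{y'}(d)=S_q(j),\qquad S_{y'/y}S_{x'}(d)=S_{\bar q}(j).$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $d=|a,b|$. Take any $x,x'\in C^*$, possibly equal, and consider the
triangles $m=x_ay_b$ and $m'=x'_ay'_b$. The elements $y_b=x_a^{-1}m$ and
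$y'_b=(x'_a)^{-1}m'$ commute. Multiplying $y_by'_b=y'_by_b$ on the left by
$(xx')_a$, we obtain
$$cm'=c'm,\qquad\text{where } c=x'_a(m),\quad c'=x_a(m').$$
Let $\ell$ be the line through the distinct points $m$ and $c$, and let
$n=\mpt(m,c)$. As $cm'm=c'$ is a point, $m'$ lies on $\ell$. By
Lemma~\ref{l:line}(c),
$$c'=nm\cdot nm'm=nm\cdot mm'n=n(m').$$
So $n$ is also the midpoint of $m'$ and $x_a(m')$. This gives two triangles
\begin{equation}\label{e:n}
n=x_ap_{m'}=x'_aq_m,\qquad p=f_{|a,m'|}(x),\quad q=f_{|a,m|}(x').
\end{equation}
Now consider the point $n'=mnm'=m'nm$. Since $mx_a=y_b^{-1}$ and
$m'x'_a=(y'_b)^{-1}$, (\ref{e:n}) gives two more triangles
\begin{equation}\label{e:n'}
n'=y_b^{-1}(tp)_{m'}=(y'_b)^{-1}(tq)_m .
\end{equation}

(a) By (\ref{e:n}), $H_xH_{x'}(d)=|a,n|=H_{x'}H_x(d)$. Next let
$o=\mpt(m,m')\in\ell$. Then $n'=mno\cdot mo=onm\cdot mo=o(n)$, so
$|m,n|=|m',n'|$. By (\ref{e:n}) and (\ref{e:n'}),
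$$|m,n|=S_{x'}(|a,m|)=S_{x'}S_y(d),\qquad |m',n'|=S_y(|b,m'|)=S_yS_{x'}(d).$$
Here $x'$ and $y$ are arbitrary elements of $C^*$.

(b) We have $e=|b,m'|$ and $e'=|a,m'|$. By (\ref{e:n'}), $f_e(y^{-1})=tp$. Hence
$f_e(y)=\bar p$, where $p=f_{e'}(x)$.

(c) As $x\ne x'$, we have $m\ne m'$. Put $j=|m,m'|$. By (\ref{e:n}) and
(\ref{e:n'}),
$$(x/x')_a(m')=q_m(m'),\qquad (y'/y)_b(m')=(tq)_m(m').$$
Therefore $S_{x/x'}(|a,m'|)=S_q(j)$ and
$S_{y'/y}(|b,m'|)=S_{tq}(j)=S_{\bar q}(j)$.
\end{proof}

\section{Trigonometric identities}

Fix a length $d_0$ which is not flat. The maps $S_x$ generate a commutative
monoid of injective maps. Let $\Lambda$ be the set of lengths $d$ such that
$\alpha(d)=\beta(d_0)$ for some $\alpha,\beta$ in this monoid. Then
$d\in\Lambda$ if and only if $S_x(d)\in\Lambda$.

Let $\sigma(x)$ be the restriction of $S_x$ to $\Lambda$, and let $\Sigma$ be
the monoid generated by all $\sigma(x)$. It is commutative and cancellative, so
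it embeds in its group of fractions $M$. Two elements of $\Sigma$ that agree at
$d_0$ agree at every $\beta(d_0)$, and then on all of $\Lambda$ by injectivity.
It follows that
$$d\mapsto\beta/\alpha,\qquad\text{where }\alpha,\beta\in\Sigma
\text{ and }\alpha(d)=\beta(d_0),$$
is a well-defined injective map $\Lambda\to M$. We identify $\Lambda$ with its
image. Thus
$$d_0=1,\qquad \Sigma\subseteq\Lambda\subseteq M,\qquad
S_x(d)=\sigma(x)d\quad(d\in\Lambda).$$
By Lemma~\ref{l:one}(c), {\it no length in $\Sigma$ is flat.}

In the hyperbolic plane $\sigma(x)$ and $\sigma(\bar x)$ would be, up to sign,
the sine and the cosine of half the angle of $x$. A length would be represented
by its hyperbolic sine, up to a constant factor. The function $k$ below is the
analogue of the hyperbolic cosine, and $\omega$ is the analogue of the number $2$.

\begin{prop}\label{s:trig}
There are $\omega\in M$ and a function $k:\Lambda\to M$ such that
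\begin{equation}\label{e:double}
\sigma(x^2)=\omega\,\sigma(x)\sigma(\bar x)\qquad(x\in C^*),
\end{equation}
and every triangle $(d;x,y;e,e')$ with $d\in\Lambda$ satisfies
\begin{equation}\label{e:trig}
\sigma(\bar x)=\sigma(y)k(e),\qquad \sigma(\bar y)=\sigma(x)k(e'),\qquad
k(d)=k(e)k(e').
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma(x)=\sigma(x^2)/\sigma(x)$ for $x\in C^*$. Let $e$ be a leg of an
element of $\Lambda$. By Lemma~\ref{l:one}(b) the length $2e$ lies in $\Lambda$,
and we put $h(e)=(2e)/e\in M$. The same lemma shows that for every triangle
$(d;x,y;e,e')$ with $d\in\Lambda$,
\begin{equation}\label{e:h}
\sigma(y)h(e)=\gamma(x).
\end{equation}
Fix $d\in\Lambda$. For $x,z\in C^*$ write
$$x^*=f_d(x),\qquad h_x=h(\sigma(x)d),\qquad
h_{x,z}=h_{z,x}=h(\sigma(x)\sigma(z)d).$$

{\bf Step 1.} {\it The product $P(d)=h_xh_{x^*}$ does not depend on $x$.}

By (\ref{e:h}), $H_x(d)=\sigma(x^*)d=\gamma(x)d/h_x$. Applying this formula
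again at $H_x(d)$ gives
$$H_zH_x(d)=\frac{\gamma(z)\gamma(x)d}{h_xh_{z,x^*}}.$$
Since $H_x$ and $H_z$ commute,
\begin{equation}\label{e:hh}
h_xh_{z,x^*}=h_zh_{x,z^*}.
\end{equation}
For the pair $(z^*,x^*)$ in place of $(x,z)$, this reads
$h_{z^*}h_{z,x^*}=h_{x^*}h_{x,z^*}$. Dividing one equality by the other, we get
$h_xh_{x^*}=h_zh_{z^*}$.

\smallskip
{\bf Step 2.} {\it If $e$ is a leg of $d$ and $q\in C^*$, then
$\gamma(q)/\sigma(\bar q)=P(e)/h(e)$.}

Let $(d;z,z^*;e,e')$ be a triangle, and choose $x$ with $f_e(x^*)=q$. Then
$f_{e'}(x)=\bar q$ by Statement~\ref{s:two}(b). Apply (\ref{e:h}) to the
triangles with hypotenuses $d$, $e'$, $e$ and first angles $x$, $x$, $q$
respectively:
$$\sigma(x^*)h_x=\gamma(x),\qquad \sigma(\bar q)h_{x,z^*}=\gamma(x),\qquad
\sigma(x^*)h(\sigma(q)e)=\gamma(q).$$
Step 1 applied to $e$ gives $P(e)=h(\sigma(q)e)\,h_{z,x^*}$. Together with
(\ref{e:hh}), these equalities yield
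$$\frac{\gamma(q)}{\sigma(\bar q)}=\frac{P(e)\,h_{x,z^*}}{h_x\,h_{z,x^*}}
=\frac{P(e)}{h_z}=\frac{P(e)}{h(e)} .$$

{\bf Step 3.} {\it Definition of $\omega$ and $k$.}

In Step 2 the left side depends only on $q$, and the right side only on $e$. So
both equal one element $\omega\in M$, for all $q\in C^*$ and all legs $e$ of
elements of $\Lambda$. This gives (\ref{e:double}). Put $k(d)=P(d)/\omega^2$ for
$d\in\Lambda$. Then $k(e)=h(e)/\omega$ for every leg $e$. The first formula in
(\ref{e:trig}) is now (\ref{e:h}), the second follows by symmetry, and the third
is the definition of $P(d)$.
\end{proof}

Let $L$ be the subgroup of $M$ generated by all $k(d)$, $d\in\Lambda$, and put
$T(x)=\sigma(x)/\sigma(\bar x)$ for $x\in C^*$. By (\ref{e:trig}),
\begin{equation}\label{e:tan}
T\big(\overline{f_d(x)}\big)=k(d)T(x)\qquad(d\in\Lambda,\ x\in C^*).
\end{equation}

\begin{lemma}\label{l:L}
\begin{enumerate}
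\item[\rm(a)] Every element of $L$ has the form $T(x)/T(x')$ with $x,x'\in C^*$.
\item[\rm(b)] For every $d\in\Sigma$ there are $z\in C^*$ and legs $e_1,e_2$ of
$d$ such that $\sigma(z)=k(e_1)/k(e_2)$.
\item[\rm(c)] $\sigma(z)\ne1$ for all $z\in C^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $x\mapsto\overline{f_d(x)}$ permutes $C^*$. By (\ref{e:tan}), the
set $T(C^*)$ is therefore invariant under multiplication by $L$.

(b) As $d$ is not flat, Lemma~\ref{l:one}(d) gives $x\in C^*$ such that the
elements $x'=tx$, $y=f_d(x)$ and $y'=f_d(x')$ satisfy $y'\ne ty$. Also
$y'\ne y$, so $z=y'/y\in C^*$. Let $e_1=\sigma(y)d$, $e_2=\sigma(x')d$ and
$q=f_{e_1}(x')$. Since $x/x'=t$, Statement~\ref{s:two}(c) gives $j\in\Lambda$
with
$$\sigma(y')d=\sigma(q)j,\qquad \sigma(z)\sigma(x')d=\sigma(\bar q)j .$$
Using (\ref{e:tan}) and then (\ref{e:trig}), we obtain
$$\sigma(z)=T(\bar q)\frac{\sigma(y')}{\sigma(x')}
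=k(e_1)\frac{\sigma(y')}{\sigma(\overline{x'})}=\frac{k(e_1)}{k(e_2)} .$$

(c) If $\sigma(z)=1$, then the triangle $(d_0;z,f_{d_0}(z);e,e')$ has $e=d_0$.
By Statement~\ref{s:two}(b), $f_{e'}(x)=\bar x$ for all $x\in C^*$. So $e'$ is
flat by Lemma~\ref{l:one}(d), although $e'\in\Sigma$.
\end{proof}

\section{Existence of a field}

So far $M$ has only a multiplication. In this section we obtain an addition.

\begin{prop}\label{s:field}
There are a field $F$ and a homomorphism $\chi:M\to F^\times$ such that
$\chi(\sigma(x))+\chi(\sigma(\bar x))=1$ for all $x\in C^*$.
\end{prop}

Call a subset of $M$ {\it large} if it contains $g\Sigma$ for some $g\in M$.
Since $M$ is the group of fractions of $\Sigma$, the intersection of two large
sets is large. In particular every large set contains $d\Sigma$ for some
$d\in\Sigma$.

Consider the bijections $U\to U'$ between large sets with the property that a
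subset of $U$ is large if and only if its image is large. Identify two such
bijections if they agree on a large set. The resulting classes form a group
$\Gamma$ under composition, which we perform from right to left. Multiplication
by $r\in M$ is an element of $\Gamma$, also denoted by $r$.

For $r\in M$ define a map $\tau_r$ on the large set $r^{-1}\Lambda$ by
$$\tau_r(d)=d/k(rd).$$
In the hyperbolic plane, $\tau_r$ would add $r^2$ to the quantity $1/\sinh^2 d$.

\begin{lemma}\label{l:tau}
Each $\tau_r$ defines a nontrivial element of $\Gamma$. For $r,g\in M$ and
$x\in C^*$ we have $g^{-1}\tau_rg=\tau_{rg}$ and
\begin{equation}\label{e:split}
\tau_r=\tau_{r\sigma(\bar x)}\,\tau_{r\sigma(x)}
=\tau_{r\sigma(x)}\,\tau_{r\sigma(\bar x)} .
\end{equation}
\end{lemma}

\begin{proof}
The equality $g^{-1}\tau_rg=\tau_{rg}$ is immediate from the definition. For
$d\in\Lambda$, the set $d\Sigma$ is the least set containing $d$ and closed
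under taking legs. So it is also the orbit of $d$ under the monoid generated by
the maps $H_z$. As these maps commute,
$$H_x(d\Sigma)=H_x(d)\Sigma\subseteq d\Sigma .$$
Thus images and preimages of large sets under the injective map
$H_x:\Lambda\to\Lambda$ are large, and $H_x\in\Gamma$.

For a triangle $(d;x,y;e,e')$ with $d\in\Lambda$, (\ref{e:trig}) gives
$$H_x(d)=e'=\sigma(y)d=\sigma(\bar x)d/k(e)=\sigma(\bar x)\,\tau_{\sigma(x)}(d).$$
Hence $\tau_{\sigma(x)}\in\Gamma$, and by conjugation every $\tau_r$ lies in
$\Gamma$. The same computation gives
$$\tau_{\sigma(\bar x)}\tau_{\sigma(x)}(d)=\frac{d}{k(e)k(e')}=\frac d{k(d)}
=\tau_1(d).$$
Conjugating by $r$, we get the first equality in (\ref{e:split}). Replacing $x$
by $\bar x$, we get the second.

If $\tau_1$ were trivial, then $k$ would be identically $1$ on $d\Sigma$ for
some $d\in\Sigma$. This contradicts parts (b) and (c) of Lemma~\ref{l:L}.
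\end{proof}

\begin{lemma}\label{l:abelian}
The subgroup $V=\langle\tau_r\mid r\in M\rangle$ of $\Gamma$ is abelian.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it The elements $\tau_\lambda$, $\lambda\in L$, commute.}

Let $x,x'\in C^*$, and put $\alpha=\sigma(x)$, $\beta=\sigma(\bar x)$,
$\alpha'=\sigma(x')$, $\beta'=\sigma(\overline{x'})$. Apply (\ref{e:split})
first with $x$ and then with $x'$, and also in the opposite order:
$$\tau_{\alpha\alpha'}\tau_{\alpha\beta'}\tau_{\beta\alpha'}\tau_{\beta\beta'}
=\tau_1=
\tau_{\alpha\alpha'}\tau_{\beta\alpha'}\tau_{\alpha\beta'}\tau_{\beta\beta'} .$$
So $\tau_{\alpha\beta'}$ commutes with $\tau_{\beta\alpha'}$. By conjugation,
$\tau_r$ commutes with $\tau_{r'}$ whenever $r/r'=T(x)/T(x')$. It remains to
apply Lemma~\ref{l:L}(a).

\smallskip
Let $B$ be the subgroup generated by the elements
$\tau_\lambda^{-1}\tau_{\lambda k(d)}$ with $\lambda\in L$ and $d\in\Lambda$. It
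is abelian by Step 1, and it contains $\tau_\lambda^{-1}\tau_\mu$ for all
$\lambda,\mu\in L$.

\smallskip
{\bf Step 2.} {\it $g^{-1}Bg\subseteq B$ for all $g\in\Sigma$.}

It suffices to consider $g=\sigma(x)$ with $x\in C^*$. Let $\lambda\in L$ and
$d\in\Lambda$, and take the triangle $(d;x,y;e,e')$. By (\ref{e:trig}),
\begin{equation}\label{e:ke}
k(e)\sigma(y)=\sigma(\bar x),\qquad k(e)\sigma(\bar y)=k(d)\sigma(x).
\end{equation}
So (\ref{e:split}), applied with $x$ and with $y$, gives
$$\tau_\lambda=\tau_{\lambda\sigma(\bar x)}\tau_{\lambda\sigma(x)},\qquad
\tau_{\lambda k(e)}=\tau_{\lambda\sigma(\bar x)}\tau_{\lambda k(d)\sigma(x)} .$$
Consequently
$$g^{-1}\big(\tau_\lambda^{-1}\tau_{\lambda k(d)}\big)g
=\tau_{\lambda\sigma(x)}^{-1}\tau_{\lambda k(d)\sigma(x)}
=\tau_\lambda^{-1}\tau_{\lambda k(e)}\in B .$$

{\bf Step 3.} {\it Any two elements $\tau_r,\tau_{r'}$ commute.}

By Lemma~\ref{l:L}(b) there is $z\in C^*$ with $\sigma(z)\in L$. Then
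$\tau_{\sigma(\bar z)}=\tau_{\sigma(z)}^{-1}\tau_1\in B$. By Step 2, $B$
contains $\tau_v$ for every $v$ in the large set $\sigma(\bar z)\Sigma$. Choose
$g\in M$ such that both $rg$ and $r'g$ lie in this set. Then $g^{-1}\tau_rg$ and
$g^{-1}\tau_{r'}g$ lie in the abelian group $B$.
\end{proof}

\begin{proof}[Proof of Statement \ref{s:field}]
By Lemmas~\ref{l:tau} and~\ref{l:abelian}, conjugation makes $V$ a nonzero
module over the commutative ring $\mathbb Z[M]$. Its annihilator is a proper
ideal. By (\ref{e:split}) this ideal contains $\sigma(x)+\sigma(\bar x)-1$ for
all $x\in C^*$. Let $F$ be the quotient of $\mathbb Z[M]$ by a maximal ideal
containing the annihilator, and let $\chi$ be the natural map.
\end{proof}

\section{Reduction modulo a prime and proof of the Theorem}

Let $F$ and $\chi$ be as in Statement~\ref{s:field}. Put $s(x)=\chi(\sigma(x))$
for $1\ne x\in C$, and
$$s(1)=0,\qquad w=\chi(\omega),\qquad u=\chi(k(d_0))-1 .$$

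\begin{lemma}\label{l:u}
We have $u\ne0$, and for all $g\in\Sigma$ and $x\in C^*$,
\begin{equation}\label{e:main}
s(f_g(x))\,\big(1+s(x)\chi(g)u\big)=s(\bar x).
\end{equation}
\end{lemma}

\begin{proof}
Let $(d;x,y;e,e')$ be a triangle with $d\in\Lambda$. Multiply $s(y)+s(\bar y)=1$
by $\chi(k(e))$ and use (\ref{e:ke}). This gives
$\chi(k(e))=s(\bar x)+s(x)\chi(k(d))$, that is,
$$\chi(k(\sigma(x)d))-1=s(x)\big(\chi(k(d))-1\big).$$
By induction, $\chi(k(g))=1+\chi(g)u$ for all $g\in\Sigma$. Now (\ref{e:main})
is the first formula in (\ref{e:trig}) for the hypotenuse $g$.

If $u=0$, then $\chi(k(g))=1$ for all $g\in\Sigma$. By Lemma~\ref{l:L}(b),
$s(z)=1$ for some $z\in C^*$. Then $s(\bar z)=0$, whereas $\chi$ takes values in
$F^\times$.
\end{proof}

\begin{lemma}\label{l:int}
For every $x\in C$ the element $ws(x)$ is integral over the subring of $F$
generated by $w$.
\end{lemma}

\begin{proof}
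By (\ref{e:double}), $s(x^2)=ws(x)(1-s(x))$ for $x\in C^*$. This also holds for
$x=1$ and $x=t$, because $s(t)=1$. So $\rho(x)=-ws(x)$ satisfies
$\rho(x^2)=Q(\rho(x))$, where $Q(X)=X^2+wX$. As $x$ has finite order,
$x^{2^i}=x^{2^j}$ for some $i>j$. Hence $\rho(x)$ is a root of the difference of
the $i$th and $j$th iterates of $Q$, which is a monic polynomial.
\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $x\in C^*$. Let $R_0$ be the subring of $F$ generated by $w$, $u$, $s(x)$,
$s(\bar x)$ and their inverses, and let $R$ be its integral closure in $F$. By
Lemma~\ref{l:int}, $\chi(\Sigma)\subseteq R$.

We use two standard facts \cite[Chapters 5 and 7]{am}. The quotient of a
finitely generated commutative ring by a maximal ideal is a finite field. A
homomorphism from a commutative ring to an algebraically closed field extends to
any integral extension. They give a homomorphism $\varphi:R\to\Omega$, where
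$\Omega$ is the algebraic closure of a finite field. The images of $u$, $s(x)$
and $s(\bar x)$ are nonzero. Put
$$v=\varphi(u),\qquad N=\varphi(\chi(\Sigma))\setminus\{0\}.$$
The set $N$ is a submonoid of the periodic group $\Omega^\times$, so it is a
subgroup. It contains $\varphi(s(x))$ and $\varphi(s(\bar x))$.

Let $\eta\in N$. Choose $g\in\Sigma$ with $\varphi(s(x)\chi(g))=\eta$. By
(\ref{e:main}),
$$\varphi(s(f_g(x)))\,(1+\eta v)=\varphi(s(\bar x))\in N .$$
The first factor is therefore nonzero, so it belongs to $N$. Hence
$1+\eta v\in N$ for all $\eta\in N$, and thus
$$N+Nv\subseteq N .$$
Let $E$ be the set of finite sums of elements of $N$. Repeating the last
inclusion, we get $N+Ev\subseteq N$. As $\Omega$ is a locally finite field, $E$
is a subfield. It contains $1+v$, and so it contains the nonzero element $v$.
Then $Ev=E$ contains $-1$, and $0=1+(-1)\in N$, a contradiction.

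Thus every line is flat, and the Theorem follows from Statement~\ref{s:flat}.
\end{proof}

\begin{proof}[Proof of the Corollaries]
Let $C=C_G(t)$, where in Corollary~\ref{c:ca} we take any involution $t$. In
both cases $C$ is a periodic abelian group whose only involution is $t$. Let
$1\ne x\in C\cap gCg^{-1}$. In Corollary~\ref{c:mazurov}, the involution of
$\langle x\rangle$ equals both $t$ and $gtg^{-1}$. In Corollary~\ref{c:ca}, both
$t$ and $gtg^{-1}$ lie in the abelian group $C_G(x)$, so they commute and are
again equal. Hence $g\in C$, and $C$ is malnormal. By the Theorem,
$G=A\rtimes C$. If $C$ is a $2$-group, then $A$ is the set of all elements of
odd order in $G$.
\end{proof}

\end{document}
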